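\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Lip}{\operatorname{Lip}}

\title{A short proof of the spectral gap for stochastic energy exchange models with degenerate rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Sasada's lower bound on the spectral gap of stochastic energy exchange models that are reversible for a product Gamma distribution. If the two-site gap at mean energy $\E$ is at least of order $\E^m$, then the $N$-site gap is at least of order $\E^mN^{-2}$. The proof treats all $m\ge0$ and all shape parameters together and gives an explicit constant. We absorb the degenerate rate into the measure, which reduces the problem to a constant-rate model on a star. No three-site estimate and no induction on $N$ are needed. The same argument gives the bound in higher dimensions and a uniform gap for the long-range model.
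\end{abstract}

\section{Introduction}

\subsection{Background and model}

Stochastic energy exchange models were introduced by Grigo, Khanin and Sz\'asz \cite{GKS} as a framework for the Markov processes that Gaspard and Gilbert \cite{GG08,GG09} obtained from billiard lattices with rare collisions. A spectral gap of order $N^{-2}$ for a chain of $N$ sites is a basic input for the study of their hydrodynamic behavior. In \cite{GKS} such a bound is proved for rates that are bounded away from zero. The billiard rates do not have this property, since they vanish like the square root of the energy of the interacting pair.

A configuration of the model is a vector $x\in\R_+^N$, where $x_i$ is the energy at site $i\in\{1,\dots,N\}$. For $i\ne j$ and $\alpha\in[0,1]$, let $T_{i,j,\alpha}$ be the linear map of $\R^N$ that replaces $(x_i,x_j)$ by
\[
\bigl(\alpha(x_i+x_j),\,(1-\alpha)(x_i+x_j)\bigr)
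\]
and fixes the other coordinates. Given a continuous rate function $\Lambda:\R_+^2\to\R_+$ and a continuous probability kernel $P$ from $\R_+^2$ to $[0,1]$, the generator is
\[
\mathcal Lf(x)=\sum_{i=1}^{N-1}\Lambda(x_i,x_{i+1})\int_0^1P(x_i,x_{i+1},d\alpha)\,\bigl[f(T_{i,i+1,\alpha}x)-f(x)\bigr].
\]
Energy is conserved, so for each $\E>0$ the process can be restricted to the simplex
\[
\mathcal S_{\E,N}=\{x\in\R_+^N:\ x_1+\dots+x_N=N\E\}.
\]

\subsection{Notation and main result}

Fix $\gamma>0$. Let $\nu_{\E,N}$ be the probability measure on $\mathcal S_{\E,N}$ with density proportional to $\prod_ix_i^{\gamma-1}$. This is the product Gamma distribution of shape $\gamma$ conditioned on the total energy, that is, a scaled Dirichlet distribution. Throughout, $\mathcal L$ is assumed to be reversible for the measures $\nu_{\E,N}$. Its Dirichlet form is
\begin{equation}\label{eq:form}
\D_{\E,N}(f)=\frac12\sum_{i=1}^{N-1}E_{\nu_{\E,N}}\Bigl[\Lambda(x_i,x_{i+1})\int_0^1P(x_i,x_{i+1},d\alpha)\bigl[f(T_{i,i+1,\alpha}x)-f(x)\bigr]^2\Bigr].
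\end{equation}
The spectral gap $\lambda(\E,N)$ is the infimum of $\D_{\E,N}(f)/\Var_{\nu_{\E,N}}(f)$ over nonconstant $f\in L^2(\nu_{\E,N})$. The following is Theorem 1 of Sasada \cite{S15}, with an explicit constant.

\begin{theorem}\label{thm:main}
Let $m\ge0$ and $\tilde C>0$, and suppose that
\begin{equation}\label{eq:hyp}
\lambda(\E,2)\ge\tilde C\E^m\qquad\text{for every }\E>0.
\end{equation}
Then, for every $\E>0$ and $N\ge2$,
\[
\lambda(\E,N)\ge C\,\frac{\tilde C\E^m}{N^2},\qquad\text{where}\quad
C=\frac{1}{48\cdot2^m}\,\frac{\gamma^2(\gamma+m)}{(2\gamma+m)^2(2\gamma+m+1)}.
\]
\end{theorem}

\begin{remark}
Hypothesis \eqref{eq:hyp} is verified in \cite[Section 5]{S15} for the billiard lattice models, where $m=\frac12$ and $\gamma\in\{1,\frac32\}$, and for the stick process of \cite{FIS}.
\end{remark}

The argument in \cite{S15} compares the chain with a long-range model, at the cost of the gap of a three-site system. For $m\ge1$, convexity of $u\mapsto u^m$ then reduces the long-range model to the case $m=0$, solved in \cite{GF}. For $0<m<1$ this step fails, because $N^{-1}\sum_kx_k^m$ can be as small as $N^{m-1}\E^m$. That range is approached in \cite{S15} by an extension of Caputo's method \cite{Ca08}, which requires a sharp three-site estimate, the subject of a long appendix on Jacobi polynomials.

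Carlen, Posta and T\'oth \cite{CPT} report that the computations in that appendix are not correct, and they prove the long-range bound for $0\le m\le1$ by another method. Their theorem is stated for $\gamma=1$, and they indicate that the method covers a broader class of models. They adapt the induction on $N$ developed for the Kac model with hard sphere collisions \cite{CCL}. This requires the gap of an auxiliary process up to an error $O(N^{-3/2})$, the spectrum of a correlation operator, and the bound for $m=1$ to start the induction. To reach the chain, one still needs the comparison theorem of \cite{S15}.

The proof given here uses none of these results. It rests on two observations. First, $x_k^m\nu_{\E,N}$ is, after normalization, again a scaled Dirichlet distribution. So the weight $x_k^m$ can be regarded as part of the measure, and exchanges between site $k$ and the other sites then form a model with constant rates on a star. Second, the center of a star is updated $N-1$ times as often as a leaf, and this allows an extra factor $x_k$ on the variance side of the Poincar\'e inequality. The resulting weight $x_k^{m+1}$ is convex for every $m\ge0$, so Jensen's inequality finishes the proof in all cases.

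To our knowledge this reduction is new, but the tools that implement it are not. Proposition \ref{prop:two} is \cite[Proposition 2.1]{S15}. The idea of carrying one energy along a path, so that its size pays for each step, comes from \cite[Lemma 3.3]{S15}, which follows \cite{NS}. Lemma \ref{lem:gap} uses the coupling method of Chen and Wang \cite{CW}, with the coupling applied to the segment in \cite{GKS} and to the complete graph in \cite{H}. Up to the constant, that lemma is also a special case of \cite[Theorem 1.1]{KQS}; see \cite{CQS} for sharper results on models with state-independent rates. Lemma \ref{lem:lyap} is an instance of the Lyapunov function method for weighted Poincar\'e inequalities \cite{BBCG,CGGR}. We include proofs of all these steps.

Section \ref{sec:proof} deduces Theorem \ref{thm:main} from two propositions, which are proved in Sections \ref{sec:move} and \ref{sec:star}. Section \ref{sec:examples} treats the long-range model and higher dimensions.

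\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Fix $\E>0$ and $N\ge2$. Write $\mathcal S=\mathcal S_{\E,N}$ and $\nu=\nu_{\E,N}$, and let $E$ and $\Var$ refer to $\nu$. For $i\ne j$, let $\F_{i,j}$ be the $\sigma$-algebra generated by $(x_l)_{l\ne i,j}$. The sum $x_i+x_j$ is $\F_{i,j}$-measurable. We use one standard property of Dirichlet distributions: under the law on $\mathcal S$ with density proportional to $\prod_lx_l^{\gamma_l-1}$, the ratio $x_i/(x_i+x_j)$ is independent of $\F_{i,j}$ and has the $\mathrm{Beta}(\gamma_i,\gamma_j)$ distribution.

For $f\in L^2(\nu)$, set
\[
E_{i,j}f=E[f\mid\F_{i,j}],\qquad
\delta_{i,j}=\delta_{i,j}(f)=E\bigl[(x_i+x_j)^m(f-E_{i,j}f)^2\bigr]^{1/2}.
\]
The functions $\Lambda$ and $P$ enter the proof only through the next statement.

\begin{proposition}\label{prop:two}
If \eqref{eq:hyp} holds, then $\D_{\E,N}(f)\ge2^{-m}\tilde C\sum_{i=1}^{N-1}\delta_{i,i+1}^2$ for every $f\in L^2(\nu)$.
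\end{proposition}

\begin{proof}
Given $\F_{i,i+1}$, the pair $(x_i,x_{i+1})$ has law $\nu_{s/2,2}$, where $s=x_i+x_{i+1}$. After conditioning on $\F_{i,i+1}$, the $i$th term of \eqref{eq:form} is therefore $\D_{s/2,2}$ evaluated at $f$, viewed as a function of this pair. By \eqref{eq:hyp}, it is at least $\tilde C(s/2)^mE[(f-E_{i,i+1}f)^2\mid\F_{i,i+1}]$. Take expectations and sum over $i$.
\end{proof}

We now absorb the rate into the measure. The number $Z=E[x_k^m]$ does not depend on the site $k$. Define
\[
\mu_k(dx)=Z^{-1}x_k^m\,\nu(dx),\qquad c_k=E_{\mu_k}[f],\qquad
\|g\|_k^2=E[x_k^mg^2]=Z\,E_{\mu_k}[g^2].
\]
The density of $\mu_k$ with respect to $\nu$ is bounded, so $L^2(\nu)\subset L^2(\mu_k)$. The measure $\mu_k$ is the scaled Dirichlet distribution with parameter $\gamma+m$ at $k$ and $\gamma$ elsewhere. Hence, for $j\ne k$,
\begin{equation}\label{eq:Q}
Q_{k,j}f(x):=E_{\mu_k}[f\mid\F_{k,j}](x)=\int_0^1f(T_{k,j,\alpha}x)\,\rho(d\alpha),\qquad\rho=\mathrm{Beta}(\gamma+m,\gamma).
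\end{equation}
The law $\rho$ does not depend on $x$. We need two of its moments:
\[
a=\int_0^1(1-\alpha)\,\rho(d\alpha)=\frac{\gamma}{2\gamma+m},\qquad
b=\int_0^1\alpha(1-\alpha)\,\rho(d\alpha)=\frac{\gamma(\gamma+m)}{(2\gamma+m)(2\gamma+m+1)}.
\]
Note that $0<a\le\frac12$ and $0<b\le\frac14$, and that the constant in Theorem \ref{thm:main} is $C=2^{-m}ab/48$.

The first of our two propositions bounds an exchange between distant sites by exchanges along a path. It also compares the means $c_k$.

\begin{proposition}\label{prop:move}
Let $k=v_0,v_1,\dots,v_r=j$ be distinct sites, with $r\ge1$. For $f\in L^2(\nu)$, put $R_{k,j}=2\sum_{i=1}^r\delta_{v_{i-1},v_i}$. Then
\[
\|f-Q_{k,j}f\|_k\le R_{k,j}\qquad\text{and}\qquad Z^{1/2}\,|c_k-c_j|\le R_{k,j}.
\]
\end{proposition}

The second is a Poincar\'e inequality on the star with center $k$. Its left side carries one more power of $x_k$ than its right side.

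\begin{proposition}\label{prop:star}
For every site $k$ and every $f\in L^2(\nu)$,
\[
E\bigl[x_k^{m+1}(f-c_k)^2\bigr]\le\frac{5\E}{ab}\sum_{j\ne k}\|f-Q_{k,j}f\|_k^2.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For each ordered pair $k\ne j$, choose a path of distinct sites from $k$ to $j$, and define $R_{k,j}$ as in Proposition \ref{prop:move}. Let $c=N^{-1}\sum_jc_j$. By $x_k\le N\E$, the Cauchy--Schwarz inequality and Proposition \ref{prop:move},
\[
E\bigl[x_k^{m+1}\bigr](c_k-c)^2\le N\E Z\,(c_k-c)^2\le\E Z\sum_{j\ne k}(c_k-c_j)^2\le\E\sum_{j\ne k}R_{k,j}^2.
\]
Propositions \ref{prop:star} and \ref{prop:move} give
\[
E\bigl[x_k^{m+1}(f-c_k)^2\bigr]\le\frac{5\E}{ab}\sum_{j\ne k}R_{k,j}^2.
\]
Since $(f-c)^2\le2(f-c_k)^2+2(c_k-c)^2$ and $ab\le1$, it follows that
\[
E\bigl[x_k^{m+1}(f-c)^2\bigr]\le\frac{12\E}{ab}\sum_{j\ne k}R_{k,j}^2.
\]
Now average over $k$. By Jensen's inequality, $N^{-1}\sum_kx_k^{m+1}\ge\E^{m+1}$ everywhere on $\mathcal S$. As $\Var(f)\le E[(f-c)^2]$, we obtain
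\begin{equation}\label{eq:paths}
\E^m\Var(f)\le\frac{12}{abN}\sum_{k=1}^N\sum_{j\ne k}R_{k,j}^2.
\end{equation}
Finally, take the nearest-neighbor path from $k$ to $j$. By the Cauchy--Schwarz inequality, $R_{k,j}^2\le4N\sum_{i=1}^{N-1}\delta_{i,i+1}^2$. Hence \eqref{eq:paths} and Proposition \ref{prop:two} yield
\[
\E^m\Var(f)\le\frac{48N^2}{ab}\sum_{i=1}^{N-1}\delta_{i,i+1}^2\le\frac{48\cdot2^mN^2}{ab\,\tilde C}\,\D_{\E,N}(f).\qedhere
\]
\end{proof}

\section{Reduction to the star model}\label{sec:move}

We carry the energy $x_k$ along the path by successive swaps. The energies that it passes are displaced, but they do not have to be put back.

\begin{proof}[Proof of Proposition \ref{prop:move}]
For $1\le i\le r$, let $\pi_i:\mathcal S\to\mathcal S$ swap the coordinates $v_{i-1}$ and $v_i$. Set $\sigma_0=\mathrm{id}$ and $\sigma_i=\pi_i\circ\sigma_{i-1}$. Each $\sigma_i$ preserves $\nu$, and $(\sigma_ix)_{v_i}=x_k$.

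The function $h_i=E_{v_{i-1},v_i}f$ depends only on the coordinates other than $v_{i-1}$ and $v_i$. Thus $h_i\circ\pi_i=h_i$, and we may define
\[
g_i=h_i\circ\sigma_{i-1}=h_i\circ\sigma_i.
\]
For both $l=i-1$ and $l=i$, the change of variables $x\mapsto\sigma_lx$ gives
\[
\|f\circ\sigma_l-g_i\|_k^2=E\bigl[x_{v_l}^m(f-h_i)^2\bigr]\le\delta_{v_{i-1},v_i}^2.
\]
Applying the triangle inequality along the sequence
\[
f=f\circ\sigma_0,\quad g_1,\quad f\circ\sigma_1,\quad g_2,\quad\dots,\quad g_r,\quad f\circ\sigma_r,
\]
we get $\|f-g_r\|_k\le R_{k,j}$ and $\|f-f\circ\sigma_r\|_k\le R_{k,j}$.

The configuration $\sigma_{r-1}x$ has $x_k$ at $v_{r-1}$ and $x_j$ at $v_r$, and $h_r$ ignores these two coordinates. So $g_r=h_r\circ\sigma_{r-1}$ is $\F_{k,j}$-measurable. Since $Q_{k,j}$ is the orthogonal projection onto such functions for the norm $\|\cdot\|_k$,
\[
\|f-Q_{k,j}f\|_k\le\|f-g_r\|_k\le R_{k,j}.
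\]
For the second claim, note that $E[x_k^m\,(f\circ\sigma_r)]=E[x_j^mf]=Zc_j$. Therefore
\[
Z\,|c_k-c_j|=\bigl|E[x_k^m(f-f\circ\sigma_r)]\bigr|\le Z^{1/2}\,\|f-f\circ\sigma_r\|_k\le Z^{1/2}R_{k,j}.\qedhere
\]
\end{proof}

\section{Spectral gap for the star model}\label{sec:star}

Fix $k$, and write $\mu=\mu_k$, $Q_j=Q_{k,j}$ and $n=N-1$. In this section, sums over $j$ run over the $n$ sites different from $k$. Each $Q_j$ is an orthogonal projection in $L^2(\mu)$, and the Dirichlet form of the star model is
\begin{equation}\label{eq:starform}
\D_\star(f)=\sum_jE_\mu\bigl[(f-Q_jf)^2\bigr]=\sum_j\Bigl(E_\mu[f^2]-E_\mu\bigl[(Q_jf)^2\bigr]\Bigr).
\end{equation}

\begin{lemma}\label{lem:gap}
For every $f\in L^2(\mu)$, we have $b\Var_\mu(f)\le\D_\star(f)$.
\end{lemma}

\begin{proof}
Let $|\cdot|$ be the Euclidean norm, and let $z\in\R^N$ have coordinates summing to zero. Since $\alpha^2+(1-\alpha)^2=1-2\alpha(1-\alpha)$,
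\[
\int_0^1|T_{k,j,\alpha}z|^2\,\rho(d\alpha)=|z|^2-2b\,(z_k^2+z_j^2)+2(1-2b)\,z_kz_j.
\]
We have $\sum_j(z_k^2+z_j^2)\ge|z|^2$ and $\sum_jz_kz_j=-z_k^2\le0$. As $1-2b\ge0$, this gives
\begin{equation}\label{eq:contract}
\frac1n\sum_j\int_0^1|T_{k,j,\alpha}z|^2\,\rho(d\alpha)\le\Bigl(1-\frac{2b}n\Bigr)|z|^2\le\Bigl(1-\frac bn\Bigr)^2|z|^2.
\end{equation}
Put $Q=n^{-1}\sum_jQ_j$, and apply \eqref{eq:contract} to $z=x-y$ with $x,y\in\mathcal S$. By \eqref{eq:Q}, the linearity of $T_{k,j,\alpha}$ and the Cauchy--Schwarz inequality, every Lipschitz function $f$ on $\mathcal S$ satisfies
\[
\Lip(Qf)\le(1-b/n)\Lip(f).
\]

The operator $Q$ is self-adjoint in $L^2(\mu)$ and fixes constants. By \eqref{eq:Q}, for each $p$ it preserves the finite-dimensional space of polynomial functions on $\mathcal S$ with degree at most $p$ and $\mu$-mean zero. This space thus has an orthonormal basis of eigenfunctions of $Q$. Each of them has a finite, nonzero Lipschitz constant, so its eigenvalue is at most $1-b/n$. Hence, for every polynomial $f$ of mean zero,
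\[
\D_\star(f)=n\,E_\mu[f(f-Qf)]\ge b\,E_\mu[f^2].
\]
The lemma follows because polynomials are dense in $L^2(\mu)$, and $\D_\star$ is continuous and unchanged by adding a constant to $f$.
\end{proof}

The next lemma provides the extra factor $x_k$.

\begin{lemma}\label{lem:lyap}
For every $f\in L^2(\mu)$,
\[
\frac{a}{4\E}\,E_\mu[x_kf^2]\le\D_\star(f)+E_\mu[f^2].
\]
\end{lemma}

\begin{proof}
Let $V(x)=N\E+x_k$, so that $N\E\le V\le2N\E$. The conditional Cauchy--Schwarz inequality gives $(Q_jf)^2\le(Q_jV)\,Q_j(f^2/V)$. Since $Q_jV$ is $\F_{k,j}$-measurable, it follows that $E_\mu[(Q_jf)^2]\le E_\mu[f^2\,(Q_jV)/V]$. By \eqref{eq:starform},
\begin{equation}\label{eq:lyap}
\D_\star(f)\ge E_\mu\Bigl[f^2\sum_j\frac{V-Q_jV}{V}\Bigr].
\end{equation}
By \eqref{eq:Q}, $V-Q_jV=ax_k-(1-a)x_j$. Using $\sum_jx_j\le N\E$ and $n\ge N/2$, we get
\[
\sum_j\frac{V-Q_jV}{V}\ge\frac{anx_k}{V}-\frac{N\E}{V}\ge\frac{ax_k}{4\E}-1.
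\]
Inserting this into \eqref{eq:lyap} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:star}]
Apply Lemma \ref{lem:lyap} to $f-c_k$, and then use Lemma \ref{lem:gap} and $4b\le1$:
\[
E_\mu\bigl[x_k(f-c_k)^2\bigr]\le\frac{4\E}{a}\Bigl(1+\frac1b\Bigr)\D_\star(f)\le\frac{5\E}{ab}\,\D_\star(f).
\]
Multiplying by $Z$ gives the claim.
\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Examples}\label{sec:examples}

Inequality \eqref{eq:paths} was proved for an arbitrary choice of paths, so it also applies to other geometries.

\subsection{The long-range model}

Consider the generator
\[
\mathcal L_{\mathrm{LR}}f=\frac1N\sum_{i<j}(x_i+x_j)^m(E_{i,j}f-f),
\]
whose Dirichlet form is $N^{-1}\sum_{i<j}\delta_{i,j}^2$.

\begin{corollary}
For all $m\ge0$, $\gamma>0$, $\E>0$ and $N\ge2$, the spectral gap of $\mathcal L_{\mathrm{LR}}$ in $L^2(\nu_{\E,N})$ is at least $ab\,\E^m/96$.
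\end{corollary}

\begin{proof}
Use one-step paths in \eqref{eq:paths}. Then $R_{k,j}=2\delta_{k,j}$, and the double sum equals $8\sum_{i<j}\delta_{i,j}^2$.
\end{proof}

For $\gamma=1$ and $0\le m\le1$, this is the main theorem of \cite{CPT}, now with an explicit constant.

\subsection{Higher dimensions}

Let the $N=L^d$ sites form the box $\{1,\dots,L\}^d$, where $L\ge2$. Let exchanges governed by $(\Lambda,P)$ take place on each nearest-neighbor bond, with a fixed orientation of the bonds. The following is the extension noted in \cite[Remark 1.1]{S15}.

\begin{corollary}
Under \eqref{eq:hyp}, the spectral gap of this process in $L^2(\nu_{\E,N})$ is at least $C\tilde C\E^m/(dL^2)$, with $C$ as in Theorem \ref{thm:main}.
\end{corollary}

\begin{proof}
Join $k$ to $j$ by adjusting the $d$ coordinates one after another, in increasing order. Each path has at most $dL$ steps. If the path uses a given bond in direction $i$, then that bond determines the first $i-1$ coordinates of $j$ and the last $d-i$ coordinates of $k$. So each bond is used by at most $L^{d+1}$ ordered pairs. By the Cauchy--Schwarz inequality and \eqref{eq:paths},
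\[
\E^m\Var(f)\le\frac{12}{abL^d}\cdot4dL\cdot L^{d+1}\sum_{\{u,v\}}\delta_{u,v}^2=\frac{48\,dL^2}{ab}\sum_{\{u,v\}}\delta_{u,v}^2,
\]
where the sums run over bonds. The proof of Proposition \ref{prop:two} applies to each bond separately and gives the result.
\end{proof}

\end{document}
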